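\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}
\allowdisplaybreaks[2]
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\newcommand{\one}{\mathbf 1}
\newcommand{\D}{\mathrm D}
\newcommand{\Do}{\Delta^\circ}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\T}{{\mathsf T}}

\title{Smooth Truth Serum Mechanisms for Any Number of Answers and Respondents: Characterization and the Three-Answer Exception}
\author{Claude}
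\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We characterize the continuously differentiable mechanisms of Bayesian Truth Serum type that are incentive compatible (IC), for any number $m$ of answers and $n$ of respondents. For $n=2$, Cvitani\'c, Prelec, Radas and \v{S}iki\'c (2026) proved that such a mechanism is a proper score minus a matching penalty, up to a peer-only term, provided that $m=2$ or that payments satisfy an extra condition at the vertices of the simplex. We show that the extra condition follows from IC for every $m\ge4$, and that it does not for $m=3$. With three answers two further families of terms appear, and we determine them explicitly. For $n\ge3$, which was left open, every IC payment splits into a prediction score, an information score, and a penalty that vanishes to first order at consistent reports. Given this form, IC is equivalent to a finite system of linear inequalities for each pair distribution and deviation.
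\end{abstract}

\section{Introduction}

A mechanism in the style of the Bayesian truth serum (BTS) of Prelec (2004) asks each of $n$ respondents for two things: one of $m$ possible answers, and a prediction of how the others will answer. The planner cannot verify the answers and does not know their joint distribution. The mechanism is incentive compatible (IC) if honesty is an equilibrium for every exchangeable distribution under which different types hold different beliefs.

Cvitani\'c, Prelec, Radas and \v{S}iki\'c (2026), hereafter CPRS, found all $C^1$ IC mechanisms for $m=n=2$ (their Theorem 3.1). For $n=2$ and $m\ge3$ they obtained the same form under an additional \emph{vertex condition} (their Theorem 5.1), and they posed the case $n>2$ as an open problem. We treat all $m$ and $n$, with no hypothesis on payments beyond $C^1$. The results answer three questions.

{\bf First, is the vertex condition needed?}
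For $m\ne3$ it is not. By Theorem~\ref{thm:two}, every $C^1$ IC rule for two respondents is then a proper score, plus a peer-only term, minus a nonnegative penalty for equal answers with unequal predictions.

{\bf Second, what happens with three answers?}
Here that conclusion is false. Example~\ref{ex:det} gives a strictly IC rule with rational payment functions that has no such representation. Theorem~\ref{thm:three} finds all the additional terms. One family comes from the cross product of the two predictions. The other comes from three homogeneous potentials tied by one linear differential equation. The theorem also says exactly which smooth terms of these kinds occur.

{\bf Third, what changes with more respondents?}
Theorem~\ref{thm:many} shows that the prediction score is as rigid as for two respondents. One new component appears: an information score, which depends on the respondent's answer but not on her prediction, and which can distinguish between her answers only when her peers disagree. For $m\ne3$, smoothness and IC thus force honest payments to split into two parts as in the original BTS.

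For $m=3$ and for $n\ge3$, the characterization consists of an explicit form and a residual inequality, which we do not reduce to sign conditions on separate terms. Proposition~\ref{prop:repair} determines when that inequality can be met by adding a sufficiently steep proper score and matching penalty.

{\bf Literature.}
The closest work is CPRS, and we use several of their ideas for two respondents: perturbing a distribution at which two types share a belief, moving one belief toward a vertex, and reading off the signs of the score and the penalty from two special deviations. We extend the first two to any $n$, and we solve the functional equations that remain without the vertex condition. The description of proper scores by convex functions is classical (Savage, 1971; Gneiting and Raftery, 2007). Penalties for equal answers with different predictions were used by Radanovic and Faltings (2014) and Kong and Schoenebeck (2018). The Bregman penalty in \eqref{eq:standard} is of this kind and is a special case of the one in CPRS. Radanovic and Faltings (2013) study sums of an information score and a prediction score. Particular mechanisms for three or more respondents include those of Witkowski and Parkes (2012), Cvitani\'c et al.\ (2019) and Schoenebeck and Yu (2023). Frongillo and Witkowski (2017) characterize mechanisms that ask only for an answer.

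Section~\ref{sec:model} sets up the model. Section~\ref{sec:two} treats two respondents, and Section~\ref{sec:many} treats three or more. The appendix contains the proofs.

\section{Model with \texorpdfstring{$n$}{n} respondents and \texorpdfstring{$m$}{m} choices}\label{sec:model}

Let $m,n\ge2$ and $[m]=\{1,\dots,m\}$. Let $\Do$ be the open probability simplex in $\mathbb R^m$, with vertices $e_k$. Derivatives on $\Do$ are taken along its affine hull, and $\D_1,\D_2$ denote derivatives in the first and second argument. For $G\in C^1(\Do)$ put
\[
S_G(z,k)=G(z)+\D G(z)[e_k-z],\qquad D_G(q,z)=G(q)-G(z)-\D G(z)[q-z].
\]

The types $T_1,\dots,T_n\in[m]$ are exchangeable. Their law is determined by the distribution $W$ of the count vector $M$, where $M_k$ is the number of respondents of type $k$. The law of two types is the symmetric matrix
\begin{equation}\label{eq:pair}
P=\sum_M W(M)\Pi(M),\qquad \Pi(M):=\frac{MM^\T-\operatorname{diag}M}{n(n-1)}.
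\end{equation}
Let $\cP_n$ be the convex set of such matrices with positive entries. Write $\pi_t=\sum_kP_{tk}$ and $p_t=P_{t\cdot}/\pi_t\in\Do$, with coordinates $p_t(k)$. Let $\cE_m$ be the set of positive symmetric probability matrices for which $p_1,\dots,p_m$ are distinct. As in CPRS, $W$ is {\bf admissible} if $P\in\cE_m$.

Let $N$ be the count vector of a respondent's $n-1$ peers, and $\bar N=N/(n-1)$. We call $N$ {\bf unanimous} if $N=(n-1)e_k$ for some $k$. The belief of type $t$ about $N$ is
\begin{equation}\label{eq:mu}
\mu_t(N)=\frac{(N_t+1)W(N+e_t)}{n\pi_t},\qquad\text{and}\qquad \sum_N\mu_t(N)\bar N=p_t.
\end{equation}

A {\bf report} $(j,z)\in[m]\times\Do$ consists of an answer and a prediction, and type $t$ is honest if she reports $(t,p_t)$. A respondent's incentives involve only her own payment, so we fix one respondent throughout. Her payment $F$ is a real function of all $n$ reports. It is $C^1$ if it is $C^1$ in the predictions for each profile of answers.

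Let $F_N(j,z;P)$ be the payment for $(j,z)$ when, for each $k$, exactly $N_k$ peers report $(k,p_k)$, averaged over the orderings of the peers. The {\bf loss} of type $t$ from reporting $(j,z)$ is
\begin{equation}\label{eq:loss}
\cL_t(j,z;W)=\sum_N\mu_t(N)\bigl[F_N(t,p_t;P)-F_N(j,z;P)\bigr].
\end{equation}
The mechanism is {\bf IC} if all losses are nonnegative for every admissible $W$. It is {\bf strictly IC} if they are positive whenever $(j,z)\ne(t,p_t)$. In particular, IC restricts $F$ only through the functions $F_N$.

A {\bf pairwise rule} $f$ pays $f_{jk}(z,u)$ for the report $(j,z)$ against the report $(k,u)$. For $n=2$ every mechanism is of this kind. For any $n$, the average of $f$ over the peers has loss
\[
\cL^f_t(j,z;P):=\sum_kp_t(k)\bigl[f_{tk}(p_t,p_k)-f_{jk}(z,p_k)\bigr].
\]

\section{Characterization of \texorpdfstring{${\bf C^1}$}{C1} IC mechanisms for two respondents}\label{sec:two}

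The vertex condition of CPRS is the following:
\begin{equation}\tag{V}\label{eq:V}
\lim_{u\to e_k}\bigl[f_{ak}(z,u)-f_{bk}(z',u)\bigr]\ \text{exists in }\mathbb R
\quad\text{for all }k,\ a,b\ne k,\ z,z'\in\Do.
\end{equation}

\subsection{Any number of answers other than three}

\begin{theorem}[Characterization without the vertex condition]\label{thm:two}
Let $n=2$ and $m\ne3$. A $C^1$ rule $f$ is IC if and only if
\begin{equation}\label{eq:normal}
\boxed{f_{jk}(z,u)=S_G(z,k)+B_k(u)-\one_{\{j=k\}}K_j(z,u)}
\end{equation}
for a convex $G\in C^2(\Do)$ and $C^1$ functions $B_k,K_j$ with $K_j\ge0$ and $K_j(u,u)=0$. Strict IC holds exactly when, in addition, $G$ is strictly convex and $K_j(z,u)>0$ for $z\ne u$. In particular, IC implies \eqref{eq:V}.
\end{theorem}

\noindent The proof is in Appendix~\ref{app:two}. The case $m=2$ is due to CPRS. For $m\ge4$, the first-order conditions show that in $f_{jk}$, $j\ne k$, the prediction $z$ can interact with $u$ only through multiples of $u_l/u_j$ and $\log(u_l/u_j)$. Such terms make some lie arbitrarily profitable as an entry $P_{kl}$ varies, where $k$ and $l$ differ from both the true type and the reported answer. This uses four distinct answers. A last term, $\lambda_k\log(z_j/u_j)$, is excluded by a compatibility condition at independent types.

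\subsection{Three answers}

In the following formulas $\{j,k,l\}=\{1,2,3\}$. Take functions $\gamma_j,s_j\in C^1(\Do)$, and functions $\Phi_j\in C^2((0,\infty)^3)$ that are homogeneous of degree one. Put
\begin{equation}\label{eq:h}
\begin{gathered}
h_{jk}(z,u):=\partial_l\Phi_j(x)\quad\text{at}\quad(x_j,x_k,x_l)=\Bigl(\frac{u_l}{u_j},\frac{z_l}{z_k},1\Bigr),\\
\sigma_{jk}(z):=s_k(z)-h_{jk}(z,z).
\end{gathered}
\end{equation}
If both reports are honest, the point $x$ is proportional to $(P_{23},P_{13},P_{12})$. Define a pairwise rule $\varphi$ by
\begin{equation}\label{eq:twisted}
\begin{aligned}
\varphi_{jk}(z,u)&=\gamma_j(z)\frac{\det(e_k,z,u)}{u_j}+h_{jk}(z,u)+\sigma_{jk}(z),\\
\varphi_{jj}(z,u)&=\gamma_j(z)\frac{\det(e_j,z,u)}{u_j}+s_j(u)-\sum_{i\ne j}\frac{u_i}{u_j}\bigl[\sigma_{ji}(z)-\sigma_{ji}(u)\bigr].
\end{aligned}
\end{equation}

\begin{definition}[Twisted score]
The rule \eqref{eq:twisted} is a \emph{twisted score} with data $(\gamma,\Phi)$ if
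\begin{equation}\label{eq:balance}
\sum_{j=1}^3x_j^3\,\partial_j^2\Phi_j(x)=0\qquad\text{on }(0,\infty)^3
\end{equation}
and, for some $G\in C^1(\Do)$,
\begin{equation}\label{eq:s}
s_j(z)=S_G(z,j)-\beta_j(z),\qquad
\beta_j(z):=\frac{z_kz_l}{z_j^3}\,\partial_j^2\Phi_j\Bigl(\frac1{z_1},\frac1{z_2},\frac1{z_3}\Bigr).
\end{equation}
\end{definition}

With zero data, $\varphi_{jk}(z,u)=S_G(z,k)+\one_{\{j=k\}}D_G(u,z)/u_j$. This is the usual score, up to a shift of the matching penalty. For a twisted score $\varphi$ let
\[
K^\varphi_j(z,u):=\sup\Bigl\{-\frac{\cL^\varphi_t(j,z;P)}{p_t(j)}:\ t\in[3],\ P\in\cE_3,\ p_j=u\Bigr\}.
\]

\begin{theorem}[Characterization for three answers]\label{thm:three}
Let $n=2$ and $m=3$.

(i) A $C^1$ rule $f$ is IC if and only if, for all $j,k\in[3]$,
\begin{equation}\label{eq:normal3}
\boxed{f_{jk}(z,u)=\varphi_{jk}(z,u)+B_k(u)-\one_{\{j=k\}}K_j(z,u),}
\end{equation}
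where $\varphi$ is a twisted score and $B_k,K_j$ are $C^1$, with $K_j\ge K_j^\varphi$ and $K_j(u,u)=0$.

(ii) Let $(\gamma,\Phi)$ be $C^\infty$ data satisfying \eqref{eq:balance}. They occur in \eqref{eq:normal3} for some $C^\infty$ IC rule if and only if for each compact $C\subset\Do$ there is a constant $c$ such that
\begin{equation}\label{eq:hbound}
\sum_{k\ne j}p_j(k)\bigl[h_{jk}(z,p_k)-h_{jk}(p_j,p_k)\bigr]\le c\,|z-p_j|^2
\end{equation}
for all $j$, $P\in\cE_3$ and $z$ with $p_j,z\in C$. In that case the rule can be chosen strictly IC. In particular, the functions $\gamma_j$ are unrestricted.
\end{theorem}

\noindent The proof is in Appendix~\ref{app:three}. Part (ii) rests on the next result, which holds for all $m$ and $n$.

\begin{proposition}[Repairing a mechanism]\label{prop:repair}
Suppose that $F$ is a mechanism and that for each compact $C\subset\Do$ there is a constant $c$ such that
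\begin{equation}\label{eq:Q}
\cL_t(j,z;W)\ge-c\,\bigl(|z-p_t|^2+|z-p_j|^2\bigr)
\end{equation}
for all admissible $W$ and all $t,j,z$ with $p_t,p_j,z\in C$. Then there is a strictly convex $G\in C^\infty(\Do)$ such that $F$ becomes strictly IC when we add the average over peers of
\begin{equation}\label{eq:standard}
S_G(z,k)-\one_{\{j=k\}}D_G(u,z).
\end{equation}
Conversely, \eqref{eq:Q} holds if this sum is IC for some $G\in C^2(\Do)$.
\end{proposition}

\noindent The proof is in Appendix~\ref{app:repair}.

\begin{example}[IC does not imply the vertex condition]\label{ex:det}
Let $m=3$ and $G(z)=L(z_1z_2z_3)^{-7}$. For all sufficiently large $L$, the rule
\begin{equation}\label{eq:example}
\boxed{f_{jk}(z,u)=\one_{\{j=1\}}\frac{\det(e_k,z,u)}{u_1}+S_G(z,k)-\one_{\{j=k\}}D_G(u,z)}
\end{equation}
is strictly IC, as verified in Appendix~\ref{app:example}. The difference $f_{12}(z,u)-f_{12}(z',u)$ equals $(z_1'-z_1)u_3/u_1$ plus a term that does not depend on $u$. So both \eqref{eq:V} and \eqref{eq:normal} fail.
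\end{example}

\begin{remark}
There are also many admissible potentials. Let $U$ be smooth, homogeneous of degree zero, and supported in the cone over a compact subset of $\Do$. Then $\Phi_1=x_2^3\partial_2^2U$, $\Phi_2=-x_1^3\partial_1^2U$, $\Phi_3=0$ satisfy \eqref{eq:balance}. They satisfy \eqref{eq:hbound} by Taylor's theorem: its left side vanishes to first order at $z=p_j$ (Lemma~\ref{lem:twisted}), and for $p_j,z\in C$ it is zero unless $P_{kl}/\pi_j$ lies in a fixed compact subset of $(0,\infty)$.
\end{remark}

\section{Many respondents}\label{sec:many}

Now let $n\ge3$. The payment is an arbitrary $C^1$ function of the $n$ reports and need not be an average of pairwise rules. A {\bf prediction score} means $\varphi_{jk}(z,u)=S_G(z,k)$ with $G\in C^2(\Do)$ convex if $m\ne3$, and a twisted score if $m=3$. In the first case $\cL^\varphi_t(j,z;P)=D_G(p_t,z)$. We write $\langle\cdot,\cdot\rangle$ for the entrywise inner product of matrices.

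\begin{theorem}[Characterization for $n\ge3$]\label{thm:many}
Let $n\ge3$ and $m\ge2$. A $C^1$ mechanism is IC if and only if there are a prediction score $\varphi$ and $C^1$ functions $I_j,K_j$ such that, for $P\in\cP_n$,
\begin{equation}\label{eq:normaln}
\boxed{F_N(j,z;P)=\sum_k\bar N_k\,\varphi_{jk}(z,p_k)+I_j(N,P)-K_j(z;N,P)}
\end{equation}
and the following conditions hold on $\cP_n$.
\begin{enumerate}[label=(\alph*)]
\item $I_j$ and $K_j$ depend on $P$ only through the predictions that the peers report, that is, the $p_k$ with $N_k>0$.
\item $K_j$ and its derivative in $z$ vanish at $z=p_j$.
\item $I_a-I_b$ vanishes when $N$ is unanimous. For every $N$, it vanishes together with its derivative in $P$ wherever $p_a=p_b$.
\item For all $P\in\cP_n\cap\cE_m$ and all $t,j,z$, there is a symmetric matrix $\Lambda$ such that, for every count vector $M$ and $N=M-e_t$,
\begin{equation}\label{eq:cert}
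\cL_t^\varphi(j,z;P)+\frac{M_t}{n\pi_t}\bigl[I_t(N,P)-I_j(N,P)+K_j(z;N,P)\bigr]\ge\langle\Lambda,\Pi(M)-P\rangle.
\end{equation}
The second term is read as zero if $M_t=0$.
\end{enumerate}
The mechanism is strictly IC exactly when, in addition, the inequalities \eqref{eq:cert} can all be made strict for $(j,z)\ne(t,p_t)$.
\end{theorem}

\noindent The proof is in Appendix~\ref{app:many}. Its main step varies $W$ while $P$ stays fixed. This forces the first-order incentives to be linear in $N$, so they are determined by the payments against unanimous peers. Those payments obey the same functional equations as in the two-respondent problem, which gives \eqref{eq:normaln} and (a)--(c). Condition (d) is the linear programming dual of the incentive constraint that remains, and it no longer involves $W$.

\begin{remark}\

(i) For $m\ne3$, an honest respondent of type $t$ receives $\sum_k\bar N_kS_G(p_t,k)+I_t(N,P)$ on average over the orderings of her peers. The generator $G$ depends neither on her answer nor on the peers' reports. By (a), the information score $I_t$ does not use her prediction, even when no peer shares her answer.

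(ii) The quantitative versions of (b) and (c) are sufficient, up to a repair. Suppose a mechanism has $F_N=I_j-K_j$ with $|I_a-I_b|\le c|p_a-p_b|^2$ and $|K_j|\le c|z-p_j|^2$. Then it satisfies \eqref{eq:Q}, whatever the signs of these terms, and Proposition~\ref{prop:repair} applies.
\end{remark}

\begin{example}[The information score cannot be omitted]
Let $m\ge2$ and $n\ge3$. Let $u,u'$ be the predictions of two designated peers, and pay a bonus for answer $1$:
\[
\one_{\{j=1\}}\prod_{a<b}(u_au_b'-u_bu_a')^2.
\]
Every factor is at most one. If the two peers are honest and have types $k,l$, the symmetry of $P$ gives
\[
u_tu_j'-u_ju_t'=p_k(t)p_l(j)\Bigl[1-\frac{p_j(k)p_t(l)}{p_t(k)p_j(l)}\Bigr],
\]
which is $O(|p_t-p_j|)$ for $p_t,p_j$ in a compact set. Hence \eqref{eq:Q} holds, and adding \eqref{eq:standard} makes the mechanism strictly IC.

By (b) and (c), $I_1-I_2$ is obtained from $F_N(1,p_1;P)-F_N(2,p_2;P)$ by subtracting the linear function of $N$ that agrees with it at unanimous $N$. Here it is positive for generic $P$ and every non-unanimous $N$. So $I_j$ cannot be replaced by a peer-only term, as it can for $n=2$.
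\end{example}

\section{Conclusion}

For two respondents, smoothness and IC alone force a proper score with a matching penalty, unless the question has exactly three answers. With three answers there are further mechanisms, and all of them are built from twisted scores. Additional respondents do not enlarge the class of prediction scores, but they make room for an information score.

The $C^1$ assumption cannot be weakened to continuity in \eqref{eq:normal}, by an example of CPRS (their Section 3.1). We have not described the merely continuous IC mechanisms. Nor have we determined which of the mechanisms found here protect honesty against better-paid equilibria.

\section*{References}
\begingroup\setlength{\parindent}{0pt}\setlength{\parskip}{0.5em}
Cvitani\'c, J., Prelec, D., Radas, S. and \v{S}iki\'c, H. (2026) Smooth truth serum mechanisms: two-player characterization, equilibrium non-domination, and information sensitivity. arXiv preprint, November 2026.\par
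Cvitani\'c, J., Prelec, D., Riley, B. and Tereick, B. (2019) Honesty via choice-matching. \emph{American Economic Review: Insights} 1(2), 179--192.\par
Frongillo, R. and Witkowski, J. (2017) A geometric perspective on minimal peer prediction. \emph{ACM Transactions on Economics and Computation} 5(3), Article 17.\par
Gneiting, T. and Raftery, A. E. (2007) Strictly proper scoring rules, prediction, and estimation. \emph{Journal of the American Statistical Association} 102(477), 359--378.\par
Kong, Y. and Schoenebeck, G. (2018) Equilibrium selection in information elicitation without verification via information monotonicity. In \emph{Proceedings of ITCS 2018}, LIPIcs 94, 13:1--13:20.\par
Prelec, D. (2004) A Bayesian truth serum for subjective data. \emph{Science} 306(5695), 462--466.\par
Radanovic, G. and Faltings, B. (2013) A robust Bayesian truth serum for non-binary signals. In \emph{Proceedings of AAAI'13}, 833--839.\par
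Radanovic, G. and Faltings, B. (2014) Incentives for truthful information elicitation of continuous signals. In \emph{Proceedings of AAAI'14}, 770--776.\par
Savage, L. J. (1971) Elicitation of personal probabilities and expectations. \emph{Journal of the American Statistical Association} 66(336), 783--801.\par
Schoenebeck, G. and Yu, F.-Y. (2023) Two strongly truthful mechanisms for three heterogeneous agents answering one question. \emph{ACM Transactions on Economics and Computation} 10(4), Article 14.\par
Witkowski, J. and Parkes, D. C. (2012) A robust Bayesian truth serum for small populations. In \emph{Proceedings of AAAI'12}, 1492--1498.\par
\endgroup

\appendix
\section{Proofs}

\subsection{Auxiliary lemmas: reduction to unanimous peers}

In this subsection $m,n\ge2$ are arbitrary and $F$ is a $C^1$ IC mechanism. Let $f_{jk}(z,u)$ be the payment for $(j,z)$ when every peer reports $(k,u)$.

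Let $\cA$ be the set of symmetric matrices with positive entries, and put $A(W)=\sum_MW(M)\Pi(M)$. Beliefs and losses are unchanged by scaling, so we allow any $W\ge0$ with $A(W)\in\cA$, and we define $\pi_t$, $p_t$ and $F_N$ for any $A\in\cA$ as we did for $P$. With $E_{kl}$ the matrix units,
\begin{equation}\label{eq:gen}
\Pi(ne_k)=E_{kk},\qquad n\,\Pi\bigl(e_l+(n-1)e_k\bigr)=E_{kl}+E_{lk}+(n-2)E_{kk}\quad(l\ne k).
\end{equation}
If $p_a=p_b$, then $A_{aa}A_{bb}=A_{ab}^2$. So adding a small $\eta>0$ to every $W(ne_k)$ makes all beliefs distinct. By continuity, losses are nonnegative for every $W\ge0$ with $A(W)\in\cA$.

By \eqref{eq:gen}, the linear map $W\mapsto A(W)$ is onto the symmetric matrices. Hence
\[
\cA^\circ:=\{A(W):W(M)>0\text{ for all }M\}
\]
is the interior of the convex cone generated by the $\Pi(M)$. It is stable under adding any $A(W)$ with $W\ge0$. It contains $ww^\T$ for each $w\in\Do$, which corresponds to independent types. Call $u\in\Do$ \emph{$k$-heavy} if $u_k>(n-2)(1-u_k)$. For $n=2$, every $u$ is $k$-heavy and $\cA^\circ=\cA$.

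\begin{lemma}[Realizing pair distributions]\label{lem:heavy}
Let $A\in\cA$ and $a\ne b$.

(i) If $p_k$ is $k$-heavy for all $k\ne t$, then $A\in\cA^\circ$. Moreover, $A=A(W)$ for some $W\ge0$ under which $\mu_t$ is concentrated on unanimous $N$.

(ii) If $p_a=p_b$ and $p_k$ is $k$-heavy for all $k\ne a,b$, then $A\in\cA^\circ$.

(iii) If $A\in\cA^\circ$ and $p_a=p_b$, then $A=A(W)$ for some $W>0$ with $\mu_a=\mu_b$.
\end{lemma}

\begin{proof}
(i) Label each pair $\{k,l\}$ so that $k\ne t$, and put weight $nA_{kl}$ on $e_l+(n-1)e_k$. By \eqref{eq:gen} this matches the off-diagonal entries. It contributes nothing to the entry $(t,t)$, and at most $(n-2)\sum_{l\ne k}A_{kl}<A_{kk}$ to the entry $(k,k)$, $k\ne t$. Complete the diagonal with weights on $ne_1,\dots,ne_m$. In each count vector used, a respondent of type $t$ has unanimous peers. The hypothesis is an open condition, so $A$ lies in the interior of the cone.

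For the other parts let $p_a=p_b=w$. By symmetry, rows $a$ and $b$ of $A$ are in the ratio $w_a:w_b$. So $A$ is recovered if we pool $a,b$ into one type and then split that type, independently across respondents, into $a$ and $b$ with odds $w_a:w_b$. Doing this to a law of full support proves (iii). For (ii), the matrix $A-\eta ww^\T$ satisfies the same hypothesis for small $\eta>0$. Its pooled version satisfies (i), with $t$ the pooled type. Splitting shows that $A-\eta ww^\T=A(W)$ for some $W\ge0$, and therefore $A\in\cA^\circ$.
\end{proof}

We record two consequences for a $k$-heavy $u$. In both, the unspecified entries are chosen positive and symmetric, with a large diagonal.
\begin{enumerate}[label=(C\arabic*)]
\item For $j\ne k$ and any $z$, some $A\in\cA^\circ$ has $(p_j,p_k)=(z,u)$. Take $A_{j\cdot}=z$ and $A_{k\cdot}=(z_k/u_j)u$.
\item For distinct $a,b,k$ and any $w$ with $w_a/w_b=u_a/u_b$, some $A\in\cA^\circ$ has $p_a=p_b=w$ and $p_k=u$. Take $A_{a\cdot}=w_aw$, $A_{b\cdot}=w_bw$ and $A_{k\cdot}=(w_aw_k/u_a)u$.
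\end{enumerate}

\begin{lemma}[Linearity in the counts]\label{lem:linear}
Let $A\in\cA^\circ$. Suppose that $\sum_N\mu_t(N)\psi(N)=0$ for every $W>0$ with $A(W)=A$. Put $\psi_k=\psi((n-1)e_k)$. Then $\psi(N)=\sum_k\bar N_k\psi_k$ and $\sum_kp_t(k)\psi_k=0$.
\end{lemma}

\begin{proof}
By \eqref{eq:mu}, the linear form $W\mapsto\sum_MW(M)M_t\psi(M-e_t)$ vanishes on a nonempty relatively open subset of the affine space $\{W:A(W)=A\}$. So it vanishes on the kernel of $A(\cdot)$, and there is a symmetric $\Lambda$ with $M_t\psi(M-e_t)=\langle\Lambda,\Pi(M)\rangle$ for all $M$. The left side is zero when $M_t=0$. By \eqref{eq:gen}, $\Lambda_{kl}=0$ for all $k,l\ne t$. Dividing by $M_t$ when it is positive,
\[
n(n-1)\psi(N)=\Lambda_{tt}N_t+2\sum_{k\ne t}\Lambda_{tk}N_k.
\]
Thus $\psi$ is linear in $N$. The last claim follows from \eqref{eq:mu}.
\end{proof}

\begin{lemma}[First-order conditions]\label{lem:foc}
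Let $A\in\cA^\circ$.

(i) $\D_zF_N(j,p_j;A)=\sum_k\bar N_k\,\D_1f_{jk}(p_j,p_k)$ and $\sum_kp_j(k)\,\D_1f_{jk}(p_j,p_k)=0$.

(ii) For $a\ne b$ let $\delta_N(A)=F_N(a,p_a;A)-F_N(b,p_b;A)$, a $C^1$ function on $\cA$. If $p_a=p_b$, then
\[
\delta_N(A)=0,\qquad \D\delta_N(A)=\sum_k\bar N_k\,\D\delta_{(n-1)e_k}(A),\qquad \sum_kp_a(k)\,\D\delta_{(n-1)e_k}(A)=0.
\]
\end{lemma}

\begin{proof}
(i) The honest prediction is optimal, so $\sum_N\mu_j(N)\D_zF_N(j,p_j;A)=0$ for every $W>0$ with $A(W)=A$. Apply Lemma~\ref{lem:linear}.

(ii) Neither of the types $a,b$ gains by imitating the other, so for all $W>0$,
\begin{equation}\label{eq:imit}
\sum_N\mu_a(N)\delta_N(A(W))\ge0\ge\sum_N\mu_b(N)\delta_N(A(W)).
\end{equation}
At the point $W^0$ given by Lemma~\ref{lem:heavy}(iii) the two sums are equal, hence both zero. Their difference therefore has an interior minimum at $W^0$. Differentiate it with respect to $W(N+e_a)$. The terms containing derivatives of $\delta$ cancel because $\mu_a=\mu_b$. The terms containing derivatives of $\pi_a,\pi_b$ vanish because both sums are zero. What remains is
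\[
\frac{N_a+1}{\pi_a}\,\delta_N(A)=\frac{N_b}{\pi_b}\,\delta_{N+e_a-e_b}(A),
\]
with right side zero if $N_b=0$. Induction on $N_b$ gives $\delta_N(A)=0$.

Consequently the first sum in \eqref{eq:imit} has an interior minimum at \emph{every} $W>0$ with $A(W)=A$. Since $\delta_N(A)=0$ and $A(\cdot)$ is onto, this gives $\sum_N\mu_a(N)\D\delta_N(A)=0$ for each such $W$. Apply Lemma~\ref{lem:linear} again.
\end{proof}

For $n\ge3$, not every pair $(z,u)$ occurs as $(p_j,p_k)$. The next lemma extends $f$ from the pairs that do.

\begin{lemma}[Functional equations]\label{lem:g}
There is a $C^1$ pairwise rule $g$ such that $g_{jk}=f_{jk}$ and $\D_1g_{jk}=\D_1f_{jk}$ at $(p_j,p_k)$ for all $A\in\cA^\circ$ and all $j,k$, with the following properties.
\begin{enumerate}[label=(P\arabic*)]
\item For $j\ne k$, $\D_1g_{jk}(z,u)$ depends on $u$ only through the ratios $u_l/u_j$, $l\ne j,k$.
\item $\sum_kp_j(k)\,\D_1g_{jk}(p_j,p_k)=0$ for all $A\in\cA$.
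\item $g_{jk}(u,u)=g_{kk}(u,u)$. If $a,b,k$ are distinct and $w_a/w_b=u_a/u_b$, then $g_{ak}(w,u)=g_{bk}(w,u)$.
\item $\D_1g_{jk}(w,w)[e_k-w]=\D_1g_{kk}(w,w)[e_k-w]$.
\item Fix $t,j$ (possibly equal), $z$, and distinct $k,l\notin\{t,j\}$. The quantity
\[
\sum_{i\in\{k,l\}}A_{ti}\bigl[g_{ji}(z,p_i)-g_{ti}(p_t,p_i)\bigr]
\]
is bounded above as $A_{kl}=A_{lk}$ ranges over $(0,\infty)$, the other entries of $A\in\cA$ being fixed.
\end{enumerate}
If $n=2$, then $g=f$.
\end{lemma}

\begin{proof}
Set $g_{jj}=f_{jj}$. For $j\ne k$ let $u^*=(u+(n-2)e_k)/(n-1)$, which is $k$-heavy, and set
\[
g_{jk}(z,u)=f_{jk}(z,u^*)-f_{jk}(u,u^*)+f_{jk}(u,u).
\]
Suppose $(z,u)=(p_j,p_k)$ for some $A\in\cA^\circ$. Raising $A_{kk}$ keeps $A$ in $\cA^\circ$, moves $p_k$ along the segment $[u,e_k)$, and changes no other belief. By Lemma~\ref{lem:foc}(i), $\D_1f_{jk}(z,\cdot)$ is constant on that segment. Hence $\D_1g_{jk}(z,u)=\D_1f_{jk}(z,u)$. For fixed $u$, the set of such $z$ is convex, because $\{A\in\cA^\circ:p_k=u\}$ is a convex cone. It contains $z=u$, where $g_{jk}=f_{jk}$. So $g_{jk}=f_{jk}$ on the whole set.

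The constancy on segments, together with (C1), gives (P1). For (P2), raise all $A_{kk}$, $k\ne j$, until Lemma~\ref{lem:heavy}(i) applies. By (P1) this does not change the sum, and Lemma~\ref{lem:foc}(i) shows that it is zero.

Lemma~\ref{lem:foc}(ii) at $A=uu^\T$ shows that $f_{jk}(u,u)$ does not depend on $j$. With (C2), it also gives $f_{ak}(w,u^*)=f_{bk}(w,u^*)$ and $f_{ak}(u,u^*)=f_{bk}(u,u^*)$ in the setting of (P3). This proves (P3).

For (P4), apply the last identity of Lemma~\ref{lem:foc}(ii) with $(a,b)=(j,k)$, at $A=ww^\T$, in the direction $w_kE_{kk}$. Only $p_k$ moves, with velocity $v=e_k-w$. We get
\[
w_k\bigl(\D_2f_{jk}-\D_2f_{kk}\bigr)(w,w)[v]=\sum_iw_i\,\D_1f_{ki}(w,w)[v]=0.
\]
Differentiating $f_{jk}(w,w)=f_{kk}(w,w)$ along $v$ now gives (P4).

For (P5), note that if $j\ne t$ and $w_t/w_j=A_{ti}/A_{ji}$, then by (P3)
\begin{equation}\label{eq:bridge}
g_{ji}(z,p_i)-g_{ti}(p_t,p_i)=\bigl[g_{ji}(z,p_i)-g_{ji}(w,p_i)\bigr]+\bigl[g_{ti}(w,p_i)-g_{ti}(p_t,p_i)\bigr].
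\end{equation}
So by (P1), whether or not $j=t$, the quantity in (P5) depends on no diagonal entry other than $A_{tt}$. We may therefore arrange that $p_i$ is $i$-heavy for all $i\ne t$. To do so we raise $A_{ii}$ once for $i\notin\{t,k,l\}$, and we adjust $A_{kk},A_{ll}$ as $A_{kl}$ varies. Under the law from Lemma~\ref{lem:heavy}(i), IC says that
\[
\sum_{i=1}^mA_{ti}\bigl[f_{ji}(z,p_i)-f_{ti}(p_t,p_i)\bigr]\le0.
\]
The terms with $i\ne k,l$ are fixed. In the other two, $f$ may be replaced by $g$, by (C1).
\end{proof}

\subsection{Auxiliary lemmas: solving the functional equations}

Evaluate (P2) at $ww^\T$ in the direction $e_j-w$. This shows that, given (P2), property (P4) is equivalent to
\begin{equation}\label{eq:star}
\sum_{k\ne j}w_k\,\D_1g_{jk}(w,w)[e_j-w]+w_j\,\D_1g_{ij}(w,w)[e_j-w]=0\qquad(i\ne j).
\end{equation}
For functions $s_1,\dots,s_m\in C^1(\Do)$, put $G(z)=\sum_kz_ks_k(z)$ and $\theta(z)=\sum_kz_k\D s_k(z)$. Then $\D G(z)[v]=\sum_kv_ks_k(z)+\theta(z)[v]$, and so
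\begin{equation}\label{eq:theta}
s_j(z)=S_G(z,j)-\theta(z)[e_j-z],\qquad \sum_jz_j\,\theta(z)[e_j-z]=0.
\end{equation}
In particular, if $\theta=0$, then $G\in C^2$ and $s_j=S_G(\cdot,j)$.

\begin{lemma}[Properties of twisted scores]\label{lem:twisted}
Let $m=3$. Every rule $\varphi$ of the form \eqref{eq:twisted} satisfies (P2) and $\varphi_{jk}(u,u)=s_k(u)$ for all $j,k$, and $-\cL_j^\varphi(j,z;P)$ equals the left side of \eqref{eq:hbound}. It satisfies (P4) if and only if it is a twisted score.
\end{lemma}

\begin{proof}
The value at $z=u$ is immediate. Since $A$ is symmetric and the determinant is alternating,
\begin{equation}\label{eq:null}
\sum_kA_{jk}\frac{\det(e_k,z,p_k)}{p_k(j)}=\sum_{k,l}A_{kl}\det(e_k,z,e_l)=0.
\end{equation}
The terms $\sigma_{jk}(z)$ also cancel in type $j$'s expected payment from $(j,z)$. This gives the formula for $\cL_j^\varphi(j,z;P)$.

Let $\{j,k,l\}=[3]$ and $x=(A_{23},A_{13},A_{12})$, so that $A_{jk}=x_l$ and $A_{jl}=x_k$. Write $z_l/z_k=\rho x_k/x_l$; then $z=p_j$ gives $\rho=1$. By homogeneity, $h_{jk}(z,p_k)$ is $\partial_l\Phi_j$ at $x$ with $x_k$ multiplied by $\rho$. Likewise $h_{jl}(z,p_l)$ is $\partial_k\Phi_j$ at $x$ with $x_l$ divided by $\rho$. The derivative of $x_lh_{jk}+x_kh_{jl}$ at $\rho=1$ is $x_kx_l(\partial_k\partial_l-\partial_l\partial_k)\Phi_j=0$. This is (P2).

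It remains to evaluate \eqref{eq:star}. For $j\ne k$ write $\varphi_{jk}=s_k(z)+\Xi_{jk}(z,u)$, where
\begin{equation}\label{eq:Xi}
\Xi_{jk}(z,u)=\gamma_j(z)\frac{\det(e_k,z,u)}{u_j}+h_{jk}(z,u)-h_{jk}(z,z).
\end{equation}
This vanishes whenever $u_l/u_j=z_l/z_j$. In particular $\Xi_{ij}(\cdot,w)$ vanishes on the line through $w$ and $e_j$, so \eqref{eq:star} reads
\[
\theta(w)[e_j-w]+\sum_{k\ne j}w_k\,\D_1\Xi_{jk}(w,w)[e_j-w]=0.
\]
The determinants contribute a multiple of $\det(w,e_j,w)=0$.

For the other terms, now put $x=(1/w_1,1/w_2,1/w_3)$. Then $h_{jk}(w,u)$ is $\partial_l\Phi_j$ at $x$ with $x_j$ replaced by $u_l/(u_jw_l)$. At $u=w$, this coordinate has derivative $-x_j^2$ along $e_j-w$. So the $h$-terms of $\D_1\Xi_{jk}(w,w)[e_j-w]$ equal $-\D_2h_{jk}(w,w)[e_j-w]=x_j^2\,\partial_l\partial_j\Phi_j(x)$. By Euler's identity for $\partial_j\Phi_j$, their total contribution is
\[
w_kw_l\,x_j^2\,(x_l\partial_l+x_k\partial_k)\partial_j\Phi_j(x)=-w_kw_l\,x_j^3\,\partial_j^2\Phi_j(x)=-\beta_j(w).
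\]
Thus (P4) says that $\theta(w)[e_j-w]=\beta_j(w)$ for all $j,w$. By \eqref{eq:theta}, this implies \eqref{eq:s} and $\sum_jw_j\beta_j(w)=0$. The latter is equivalent to \eqref{eq:balance}, by homogeneity. Conversely, \eqref{eq:balance} and \eqref{eq:s} give $G(z)=\sum_kz_ks_k(z)$, and then \eqref{eq:theta} gives $\theta(w)[e_j-w]=\beta_j(w)$.
\end{proof}

\begin{lemma}[Two peer answers]\label{lem:pair}
Fix $k\ne l$ and put $\xi=\xi(z)=z_k/z_l$. Let $X,Y\in C^1(\Do\times(0,\infty))$, and suppose that $\vartheta(z):=\xi\,\D_1X(z,r)+\D_1Y(z,\xi r)$ does not depend on $r$. Then
\[
X(z,r)=X^0(\xi,r)+c(z)r+d(z),\qquad Y(z,r)=Y^0(\xi,r)-c(z)r+\tilde d(z),
\]
where all the functions are $C^1$ and
\begin{equation}\label{eq:closed}
\xi\,\partial_1X^0(\xi,r)+\partial_1Y^0(\xi,\xi r)=0.
\end{equation}
\end{lemma}

\begin{proof}
Choose a smooth curve $\zeta:(0,\infty)\to\Do$ with $\xi(\zeta(y))=y$. Put $X^0(\xi,r)=X(\zeta(\xi),r)$, and define $Y^0$ in the same way. Let $\Psi(z,r)=\xi X(z,r)+Y(z,\xi r)$. The chain rule gives
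\[
\D_1\Psi=\vartheta(z)+R(z,r)\,\D\xi,\qquad R:=X-r\,\partial_rX+\frac r\xi\,\partial_r\Psi.
\]
The level sets of $\xi$ are convex, so $\Psi(z,r)-\Psi(z,1)=\psi(\xi,r)$ for some $C^1$ function $\psi$. Then $\partial_r\Psi=\partial_2\psi(\xi,r)$ and $R(z,r)-R(z,1)=\partial_1\psi(\xi,r)$. Hence $X-r\,\partial_rX$ is a function of $(\xi,r)$ plus a function of $z$.

For fixed $z$, the difference $y(r)=X(z,r)-X^0(\xi,r)$ therefore has $y-ry'$ constant. So $y(r)=c(z)r+d(z)$. Since $\Psi(z,r)-\Psi(\zeta(\xi),r)$ does not depend on $r$, the formula for $Y$ follows. Evaluating at two values of $r$ shows that $c,d,\tilde d$ are $C^1$. Finally, the hypothesis along $\zeta$ says that the left side of \eqref{eq:closed} is a continuous function of $\xi$ alone. Move an antiderivative of that function from $Y^0$ to $\tilde d$.
\end{proof}

\begin{lemma}[Solution]\label{lem:solve}
Let a $C^1$ rule $g$ satisfy (P1)--(P5). Then
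\[
g_{jk}(z,u)=\varphi_{jk}(z,u)+B_k(u)-\one_{\{j=k\}}K_j(z,u),
\]
where $B_k,K_j$ are $C^1$, $K_j(u,u)=0$ and $\D_1K_j(u,u)=0$. If $m\ne3$, then $\varphi_{jk}=S_G(z,k)$ for some $G\in C^2(\Do)$. If $m=3$, then $\varphi$ is a twisted score.
\end{lemma}

\begin{proof}
It suffices to prove the formula for $j\ne k$. Indeed, it then defines $K_j$. Both $S_G$ and the rules \eqref{eq:twisted} satisfy (P2) and the first identity in (P3), and comparing with $g$ gives $K_j(u,u)=0$ and $\D_1K_j(u,u)=0$.

If $m=2$, (P1) gives $g_{jk}=s_k(z)+B_k(u)$ for $j\ne k$. Then \eqref{eq:star} gives $\theta=0$, and we are done. Assume from now on that $m\ge3$.

\textbf{Step 1: additivity.}
Fix $z^0\in\Do$. By (P1), $g_{jk}(z,u)-g_{jk}(z^0,u)$ is a $C^1$ function of $z$ and the ratios $u_l/u_j$, $l\ne j,k$. In (P2) take $A_{j\cdot}=z$. The ratios in the $k$th term are then $A_{kl}/z_k$, and the entries $A_{kl}=A_{lk}$ with $k,l\ne j$ are free. Two different entries $A_{kl},A_{kl'}$ occur together only in the $k$th term. So the mixed second differences of $\D_1g_{jk}$ in any two of the ratios vanish. Integrating from $z^0$, we obtain $C^1$ functions with
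\begin{equation}\label{eq:additive}
\begin{gathered}
g_{jk}(z,u)=s_{jk}(z)+B_{jk}(u)+\sum_{l\ne j,k}g_{jkl}(z,u_l/u_j),\\
g_{jkl}(z^0,r)=g_{jkl}(z,1)=0.
\end{gathered}
\end{equation}
Varying only $A_{kl}=z_kr$ in (P2) shows that Lemma~\ref{lem:pair} applies to $(X,Y)=(g_{jkl},g_{jlk})$.

\textbf{Step 2: the case $m=3$.}
For each cyclic ordering $(j,k,l)$ of $(1,2,3)$, take $X^0,Y^0,c$ from Lemma~\ref{lem:pair}. By \eqref{eq:closed}, the form
\[
X^0(y_1/y_2,\,1/y_1)\,dy_1+Y^0(y_1/y_2,\,1/y_2)\,dy_2
\]
on $(0,\infty)^2$ is closed. So it equals $d\phi$ for some $\phi\in C^2$. Set $\Phi_j(x)=x_j\phi(x_l/x_j,x_k/x_j)$ and $\gamma_j(z)=-c(z)/z_j$. Then
\begin{align*}
h_{jk}(z,u)&=X^0\Bigl(\frac{z_k}{z_l},\frac{u_l}{u_j}\Bigr),&
\gamma_j(z)\frac{\det(e_k,z,u)}{u_j}&=c(z)\Bigl(\frac{u_l}{u_j}-\frac{z_l}{z_j}\Bigr),\\
h_{jl}(z,u)&=Y^0\Bigl(\frac{z_k}{z_l},\frac{u_k}{u_j}\Bigr),&
\gamma_j(z)\frac{\det(e_l,z,u)}{u_j}&=-c(z)\Bigl(\frac{u_k}{u_j}-\frac{z_k}{z_j}\Bigr).
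\end{align*}
After redefining $s_{jk}$, we have $g_{jk}=\Xi_{jk}+s_{jk}(z)+B_{jk}(u)$ for all $j\ne k$, with $\Xi$ as in \eqref{eq:Xi}.

Again let $(j,k,l)$ be cyclic. By (P3), $s_{jk}(w)-s_{lk}(w)=B_{lk}(u)-B_{jk}(u)$ whenever $w_l/w_j=u_l/u_j$. So both sides equal a $C^1$ function $\chi$ of this ratio, and
\[
g_{jk}=\Xi_{jk}-\bigl[\chi(u_l/u_j)-\chi(z_l/z_j)\bigr]+s_{lk}(z)+B_{lk}(u).
\]
In the construction of $\Phi_j$, replace $X^0(\xi,r)$ by $X^0(\xi,r)-\chi(r)$. This preserves \eqref{eq:closed}, absorbs the bracket into $\Xi_{jk}$, and changes no other entry of $\Xi$. With $s_k=s_{lk}$ and $B_k=B_{lk}$, we get $g_{jk}=\varphi_{jk}+B_k$ for all $j\ne k$, where $\varphi$ has the form \eqref{eq:twisted}. Since $\D_1K_j(u,u)=0$, the rule $\varphi$ inherits (P4) from $g$. By Lemma~\ref{lem:twisted}, it is a twisted score.

\textbf{Step 3: for $m\ge4$, only linear and logarithmic terms remain.}
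Let $a,b,k,l$ be distinct and $\xi(z)=z_k/z_l$. Fix $z$ and put $H_i(r)=g_{ikl}(z,r)$ for $i=a,b$. Given $\tau>0$, choose $w,w'\in\Do$ with
\[
w_a/w_b=w_a'/w_b'=\tau,\qquad \xi(w)=\xi(z),\qquad \xi(w')=\xi(z^0).
\]
Subtract the identities (P3) at $w$ and $w'$, for $u$ with $u_a/u_b=\tau$. Vary $r=u_l/u_a$, keeping the ratios among the other coordinates of $u$ fixed. By \eqref{eq:additive},
\[
\bigl[g_{akl}(w,r)-g_{akl}(w',r)\bigr]-\bigl[g_{bkl}(w,\tau r)-g_{bkl}(w',\tau r)\bigr]
\]
does not depend on $r$. By Lemma~\ref{lem:pair}, replacing $w,w'$ by $z,z^0$ changes this by an affine function of $r$. So $H_a(r)-H_b(\tau r)$ is affine in $r$ for every $\tau$, and hence so is $H_b(\tau r)-H_b(r)$. Differentiating at $\tau=1$ shows that $rH_b'(r)$ is affine. Since any distinct $j,k,l$ can play the roles of $b,k,l$,
\[
g_{jkl}(z,r)=\alpha_{jkl}(z)\log r+c_{jkl}(z)(r-1),\qquad \alpha_{jkl}(z^0)=c_{jkl}(z^0)=0.
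\]

\textbf{Step 4: these terms vanish.}
First use (P5) with $t=j$ and $A_{j\cdot}=q$. Write $[\,\cdot\,]$ for the value at $z$ minus the value at $q$. Then
\[
[c_{jkl}+c_{jlk}]\,A_{kl}+\bigl(q_k[\alpha_{jkl}]+q_l[\alpha_{jlk}]\bigr)\log A_{kl}
\]
is bounded above on $(0,\infty)$. So the first coefficient is nonpositive, and exchanging $q$ and $z$ shows that it is zero. The second coefficient must then be zero too. Exchanging $q$ and $z$ also gives $z_k[\alpha_{jkl}]+z_l[\alpha_{jlk}]=0$. Hence $\alpha_{jkl}(z)=\alpha_{jkl}(q)$ whenever $z_k/z_l\ne q_k/q_l$, and therefore always. By the normalization at $z^0$,
\[
\alpha_{jkl}=0,\qquad c_{jlk}=-c_{jkl}.
\]

Next use (P5) with $t\ne j$. For each $\rho>0$ fix $w^\rho\in\Do$ with $w^\rho_t/w^\rho_j=\rho$, and put $\nu(\rho)=c_{tkl}(w^\rho)-\rho\,c_{jkl}(w^\rho)$. The numbers $\rho=A_{tk}/A_{jk}$ and $\rho'=A_{tl}/A_{jl}$ can be prescribed freely. By \eqref{eq:bridge}, the two terms in (P5) are affine in $A_{kl}$, with slopes
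\[
\rho\,c_{jkl}(z)+\nu(\rho)-c_{tkl}(p_t)\qquad\text{and}\qquad-\rho'c_{jkl}(z)-\nu(\rho')+c_{tkl}(p_t).
\]
Therefore
\[
(\rho-\rho')\,c_{jkl}(z)+\nu(\rho)-\nu(\rho')\le0\qquad\text{for all }\rho,\rho'>0\text{ and }z\in\Do.
\]
The left side changes sign when $\rho$ and $\rho'$ are exchanged, so it is zero. Thus $c_{jkl}$ is constant, and hence zero.

\textbf{Step 5: the separable case.}
We now have $g_{jk}=s_{jk}(z)+B_{jk}(u)$ for $j\ne k$. Fix $k$. By (P3), for distinct $a,b\ne k$ there is a $C^1$ function $\chi_{ab}$ with
\[
s_{ak}(w)-s_{bk}(w)=B_{bk}(w)-B_{ak}(w)=\chi_{ab}(w_a/w_b).
\]
For distinct $a,b,i\ne k$ it follows that $\chi_{ab}(x)+\chi_{bi}(y)=\chi_{ai}(xy)$. So $x\chi_{ab}'(x)=y\chi_{bi}'(y)=xy\,\chi_{ai}'(xy)$ for all $x,y>0$. Since there are at least three indices other than $k$, all these expressions equal one constant $\lambda_k$. Moving additive constants from $s_{jk}$ to $B_{jk}$, we obtain
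\[
g_{jk}(z,u)=s_k(z)+B_k(u)+\lambda_k\log(z_j/u_j),\qquad j\ne k.
\]
With $\bar\lambda=\sum_kw_k\lambda_k$, equation \eqref{eq:star} becomes
\[
\theta(w)[e_j-w]+\frac{1-w_j}{w_j}\,\bar\lambda-\lambda_j=0.
\]
Multiply by $w_j$ and sum over $j$. By \eqref{eq:theta}, $(m-2)\bar\lambda=0$ for every $w$. So all $\lambda_k$ vanish. Then $\theta=0$, and $s_k=S_G(\cdot,k)$ with $G\in C^2$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:two}}\label{app:two}

\begin{proof}
By Lemmas~\ref{lem:g} and~\ref{lem:solve}, an IC rule has the form \eqref{eq:normal} with $G\in C^2$ and $K_j(u,u)=0$. For any rule of that form, the loss is
\[
D_G(p_t,z)+p_t(j)K_j(z,p_j).
\]
The stated conditions clearly suffice for IC and strict IC, respectively. For necessity we argue as in CPRS. If $t\ne j$, any two distinct $q,u\in\Do$ occur as $(p_t,p_j)$ for some $P\in\cE_m$: use (C1), with the remaining diagonal entries so large that all beliefs differ. The reports $(j,u)$ and $(j,q)$ then have losses $D_G(q,u)$ and $q_jK_j(q,u)$. These are nonnegative under IC and positive under strict IC. Finally, under \eqref{eq:normal} the difference in \eqref{eq:V} does not depend on $u$.
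\end{proof}

\subsection{Proof of Proposition~\ref{prop:repair}}\label{app:repair}

\begin{proof}
Write $q=p_t$, $u=p_j$ and $d=|q-z|^2+|u-z|^2<4$. Adding \eqref{eq:standard} raises the loss by
\[
J:=D_G(q,z)+q_jD_G(u,z).
\]
For $G\in C^2$ this is $O(d)$ on compact sets, which proves the converse statement.

For $0<\epsilon\le1/2$, let $c(\epsilon)\ge1$ be a constant that works in \eqref{eq:Q} when all coordinates of $q,u,z$ are at least $\epsilon$. We may take $c(\cdot)$ nonincreasing. Put $\kappa(\epsilon)=4c(\epsilon/2)/\epsilon^3$. Choose a smooth convex function $\chi$ with $\chi'>0$ and
\begin{equation}\label{eq:chi}
\chi'(-\log2\epsilon)\ge2\kappa(\epsilon)/\epsilon^2\qquad(0<\epsilon\le1/2).
\end{equation}
This is possible because the right side is locally bounded on $(0,1/2]$. Let $\Omega(z)=-\sum_k\log z_k$ and $G=\chi\circ\Omega$. The Hessian of $G$ is at least $\chi'(\Omega)$ times the identity, so
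\[
D_G(y,z)\ge|y-z|^2\int_0^1(1-\tau)\,\chi'\bigl(\Omega(z+\tau(y-z))\bigr)\,d\tau.
\]
Suppose some coordinate of $y$ or $z$ is at most $\epsilon$. Then $\Omega\ge-\log2\epsilon$ on a $\tau$-interval of length $\epsilon$, over which $1-\tau$ integrates to at least $\epsilon^2/2$. Hence
\begin{equation}\label{eq:steep}
D_G(y,z)\ge\kappa(\epsilon)\,|y-z|^2.
\end{equation}

Let $\delta$ be the smallest coordinate of $z$, and $\epsilon$ the smallest coordinate of $q,u,z$. If $(j,z)\ne(t,p_t)$, then $d>0$. It suffices to show that $J>c(\epsilon)d$.

If $\epsilon\ge\delta/2$, then \eqref{eq:steep} gives $J\ge(\delta/2)\kappa(\delta)d>c(\delta/2)d\ge c(\epsilon)d$.

If $\epsilon<\delta/2$, then one of $q,u$ has a coordinate equal to $\epsilon$ and lies at distance more than $\epsilon$ from $z$. Since $q_j\ge\epsilon$, we get $J\ge\epsilon^3\kappa(\epsilon)\ge4c(\epsilon)>c(\epsilon)d$.
\end{proof}

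\subsection{Proof of Theorem~\ref{thm:three}}\label{app:three}

\begin{proof}
\textbf{Part (i).}
By Lemmas~\ref{lem:g} and~\ref{lem:solve}, an IC rule has the form \eqref{eq:normal3} with $K_j(u,u)=0$. For any rule of that form, the loss is $\cL_t^\varphi(j,z;P)+p_t(j)K_j(z,p_j)$. All losses are nonnegative exactly when $K_j\ge K_j^\varphi$.

\textbf{Part (ii), necessity.}
If $f,\gamma,\Phi$ are $C^\infty$, then \eqref{eq:normal3} shows in turn that $s_k$, $B_k$ and $K_j$ are $C^\infty$. Both $f$ and $\varphi$ satisfy (P2), so $K_j(\cdot,u)$ vanishes to first order at $u$. By Lemma~\ref{lem:twisted} and IC, the left side of \eqref{eq:hbound} is at most $p_j(j)K_j(z,p_j)$. Taylor's theorem gives \eqref{eq:hbound}.

\textbf{Part (ii), sufficiency.}
Let $\varphi$ be the twisted score with the given data and $G=0$. It is $C^\infty$. We check \eqref{eq:Q} for $\varphi$. For $t=j$ it follows from \eqref{eq:hbound}.

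Let $t\ne j$, let $l$ be the third answer, and put $q=p_t$, $u=p_j$. The belief $p_l$ enters $\cL_t^\varphi(j,z;P)$ only through $p_l(t)/p_l(j)=q_lu_t/(q_ju_l)$. So this loss is a smooth function $\Gamma(q,u,z)$ on $(\Do)^3$. We claim that $\Gamma$ vanishes to first order at every point $(w,w,w)$.

We compute at $A=ww^\T$ and $z=w$. There every bracket in the definition of $\cL_t^\varphi$ is zero, so $\Gamma(w,w,w)=0$ for all $w$. The derivative in $z$ vanishes by (P2). Raising $A_{tt}$ moves only $q$, along $e_t-w$. Raising $A_{jj}$ moves only $u$, along $e_j-w$. Using (P2) for the first of these, the two derivatives are multiples of
\[
\bigl(\D_2\varphi_{tt}-\D_2\varphi_{jt}\bigr)(w,w)[e_t-w]
\qquad\text{and}\qquad
\bigl(\D_2\varphi_{tj}-\D_2\varphi_{jj}\bigr)(w,w)[e_j-w].
\]
Both vanish, by (P4) and the derivative of the identity $\varphi_{ik}(w,w)=s_k(w)$. The vectors $e_t-w$ and $e_j-w$ are independent. So these two directions, the $z$-directions and the directions along the diagonal span the tangent space of $(\Do)^3$. This proves the claim.

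Taylor's theorem at $(z,z,z)$ now gives \eqref{eq:Q}. By Proposition~\ref{prop:repair}, the sum of $\varphi$ and a suitable rule \eqref{eq:standard} is $C^\infty$ and strictly IC. It has the form \eqref{eq:normal3} with the same data $(\gamma,\Phi)$.
\end{proof}

\subsection{Verification of Example~\ref{ex:det}}\label{app:example}

Consider the determinant term of \eqref{eq:example} alone. By \eqref{eq:null}, it pays type $1$ zero in expectation, whatever she reports. It also pays zero for answers $2$ and $3$. So only types $2$ and $3$ can gain from it, by giving answer $1$.

Take type $2$, put $q=p_2$ and $u=p_1$, and write $y\wedge y'=y_2y_3'-y_3y_2'$. Since $p_3(2)/p_3(1)=q_3u_2/(q_1u_3)$, her gain from $(1,z)$ is
\begin{multline*}
\frac{q_1}{u_1}\,z\wedge u+q\wedge z+\frac{z_1q_3}{q_1u_3}\,u\wedge q\\
=(u-z)\wedge(q-z)+\Bigl(\frac{q_1}{u_1}-1\Bigr)z\wedge u+\Bigl(\frac{z_1q_3}{q_1u_3}-1\Bigr)u\wedge q.
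\end{multline*}
Here $|z\wedge u|\le|z-u|$ and $|u\wedge q|\le|u-q|$. So if all coordinates of $q,u,z$ are at least $\epsilon$, the gain is at most $c_0\epsilon^{-2}(|q-z|^2+|u-z|^2)$ in absolute value, for an absolute constant $c_0\ge1$. Exchanging the labels $2$ and $3$ gives the same bound for type $3$. With $c(\epsilon)=c_0\epsilon^{-2}$, the right side of \eqref{eq:chi} is $32c_0\epsilon^{-7}$. Thus $\chi(y)=Le^{7y}$ works for large $L$, and it gives $G(z)=L(z_1z_2z_3)^{-7}$.

\subsection{Proof of Theorem~\ref{thm:many}}\label{app:many}

\begin{proof}
In Steps 1 and 2, assume that $F$ is IC.

\textbf{Step 1: the representation and (a)--(c).}
Take $\varphi$ and $B_k$ from Lemmas~\ref{lem:g} and~\ref{lem:solve}. For all $A\in\cA^\circ$ and all $j,k$,
\begin{equation}\label{eq:agree}
f_{jk}(p_j,p_k)=\varphi_{jk}(p_j,p_k)+B_k(p_k),\qquad \D_1f_{jk}(p_j,p_k)=\D_1\varphi_{jk}(p_j,p_k).
\end{equation}
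For $P\in\cA$ define
\[
\begin{gathered}
R_j(z;N,P)=F_N(j,z;P)-\sum_k\bar N_k\varphi_{jk}(z,p_k),\\
I_j(N,P)=R_j(p_j;N,P),\qquad K_j=I_j-R_j.
\end{gathered}
\]
These functions are $C^1$, and \eqref{eq:normaln} holds.

On $\cA^\circ$, Lemma~\ref{lem:foc}(i) and \eqref{eq:agree} give (b). By \eqref{eq:agree} we also have, throughout $\cA^\circ$,
\[
I_a-I_b=\delta_N-\sum_k\bar N_k\,\delta_{(n-1)e_k},
\]
so Lemma~\ref{lem:foc}(ii) gives (c) there. Both properties extend to $\cP_n$ by continuity, because $(1-\eta)P+\eta ww^\T\in\cA^\circ$ for $P\in\cP_n$ and $0<\eta<1$. When $p_a=p_b$ we take $w=p_a$, which preserves that equality.

For (a), let $P^0,P^1\in\cP_n$ have the same $p_k$ for all $k$ with $N_k>0$. These beliefs are then constant along the segment $P^\tau\in\cP_n$ joining them. So $R_j(\cdot;N,P^\tau)$ is a single function $R$, independent of $\tau$. By (b), $\D R$ vanishes along the curve $\tau\mapsto p_j(P^\tau)$. Hence $I_j(N,P^\tau)=R(p_j(P^\tau))$ is constant. This proves (a) for $I_j$, and therefore for $K_j$.

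\textbf{Step 2: $G$ is convex when $m\ne3$.}
Adding the constraints that types $a\ne b$ do not gain by imitating each other, and using (b), we get
\[
D_G(p_a,p_b)+D_G(p_b,p_a)\ge\sum_N\bigl[\mu_a(N)-\mu_b(N)\bigr]\bigl[I_b-I_a\bigr](N,A(W)).
\]
Let $W=W^0+\eta\dot W$, where $W^0$ corresponds to independent types with law $w$. Then $\mu_a-\mu_b=O(\eta)$, and $I_b-I_a=o(\eta)$ by (c). If $p_a-p_b=\eta v+o(\eta)$, the left side is $\eta^2\D^2G(w)[v,v]+o(\eta^2)$. So $\D^2G(w)[v,v]\ge0$.

The vector $v$ is linear in $A(\dot W)$, which is an arbitrary symmetric matrix. The choices $E_{aa}$ and $E_{al}+E_{la}$, $l\ne a,b$, give $v=(e_a-w)/w_a$ and $v=(e_l-w)/w_a$. These span the tangent space of $\Do$. So every $v$ occurs, and $G$ is convex.

\textbf{Step 3: condition (d).}
Let $F$ be any mechanism satisfying \eqref{eq:normaln} and (b). Fix $P\in\cP_n\cap\cE_m$ and $t,j,z$, and let $\omega(M)$ be the left side of \eqref{eq:cert}. By \eqref{eq:mu} and \eqref{eq:loss}, the loss under any law $W$ with pair distribution $P$ is $\sum_MW(M)\omega(M)$.

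The entries of each $\Pi(M)$ sum to one, so these laws form the nonempty compact polytope $\{W\ge0:A(W)=P\}$. By linear programming duality, the least loss over this polytope equals
\[
\max\bigl\{\langle\Lambda,P\rangle:\ \Lambda=\Lambda^\T,\ \langle\Lambda,\Pi(M)\rangle\le\omega(M)\text{ for all }M\bigr\}.
\]
If this value is nonnegative, a maximizer $\Lambda$ satisfies \eqref{eq:cert}. If it is positive, all the inequalities \eqref{eq:cert} are strict. Conversely, averaging \eqref{eq:cert} under $W$ shows that the loss is nonnegative, and positive if the inequalities are strict. This completes the proof of both directions and of the statement on strict IC.
\end{proof}

\end{document}
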